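\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]


\begin{document}

\title[Primitive Equations With Vertical Eddy Diffusivity]{A Short Proof of Global Well-posedness for the 3D Primitive Equations With Vertical Eddy Diffusivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Cao, Li and Titi that the viscous 3D primitive equations, with heat diffusion in the vertical direction only, have a unique global strong solution for $H^2$ initial data. The global bound follows from the maximum principle, two $L^4$ estimates, the Duhamel formula and an $H^2$ energy estimate.
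\end{abstract}

\maketitle

\allowdisplaybreaks

\section{Introduction}\label{sec1}

Large-scale flows in the ocean and the atmosphere are shallow, and their vertical momentum balance is close to hydrostatic. Imposing this balance in the Boussinesq system gives the primitive equations, see, e.g., Pedlosky \cite{PED} and Vallis \cite{VALLIS}.

We study the case in which heat diffuses only vertically:
\begin{gather}
\partial_tv+(v\cdot\nabla_H)v+w\partial_zv+\nabla_Hp+L_1v+f_0k\times v=0,\label{pe1}\\
\partial_zp+T=0,\label{pe2}\\
\nabla_H\cdot v+\partial_zw=0,\label{pe3}\\
\partial_tT+v\cdot\nabla_HT+w(\partial_zT+\beta)+L_2T=0.\label{pe4}
\end{gather}
Here $v=(v^1,v^2)$ and $w$ are the horizontal and vertical velocities, while $T$ and $p$ are the deviations of the temperature and the pressure from a state of rest with temperature $\beta z$. We write $\nabla_H=(\partial_x,\partial_y)$, $\Delta_H=\partial_x^2+\partial_y^2$, $k\times v=(-v^2,v^1)$, and
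$$
L_1=-\frac1{R_1}\Delta_H-\frac1{R_2}\partial_z^2,\qquad L_2=-\frac1{R_3}\partial_z^2.
$$
The constants $R_1,R_2,R_3$ are positive, and $f_0,\beta$ are arbitrary real numbers.

The analysis of the primitive equations goes back to Lions, Temam and Wang \cite{LTW1,LTW2}, who constructed global weak solutions. With full viscosity and full diffusivity, global strong solutions in 3D were obtained by Cao and Titi \cite{CT07}, and by Kobelkov \cite{KOB} and Kukavica and Ziane \cite{KZ}. For system (\ref{pe1})--(\ref{pe4}), Cao and Titi \cite{CT12} showed that local solutions with $v_0\in H^4$ and $T_0\in H^2$ can be continued for all time. Their proof is a chain of energy estimates reaching second derivatives of $\nabla_H^\perp\cdot\partial_zv$ and $\nabla_H\cdot\partial_zv+R_1T$. Cao, Li and Titi \cite{CLT} then proved global well-posedness for $H^2$ data. They built local solutions through a parabolic regularization, and used time-weighted estimates to reach the regularity at which the inequalities of \cite{CT12} apply. The harder system without vertical viscosity was treated by Cao, Li and Titi \cite{CLT20} and by Cao, Li, Titi and Wang \cite{CLTW}. These works also rely on auxiliary unknowns, together with logarithmic Sobolev and Gronwall inequalities and, in \cite{CLTW}, anisotropic maximal regularity. For horizontal instead of vertical diffusion, see \cite{CLT14,CLT16} and Wang and Ziane \cite{WZ}.

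Our aim is to prove the main theorem of \cite{CLT} directly. We use no earlier result on the primitive equations. We need no evolution equations for curls, divergences or vertical averages of the velocity, and no regularity beyond that in the definition of a strong solution.

Let $h>0$, $M=(0,1)\times(0,1)$ and $\Omega=M\times(-h,h)$. As in \cite{CLT}, where $\beta=1/h$, the boundary and initial conditions are
\begin{gather}
v,w,p,T\text{ are periodic in }x,y,z,\label{bc1}\\
v,p\text{ are even in }z,\qquad w,T\text{ are odd in }z,\label{bc2}\\
(v,T)|_{t=0}=(v_0,T_0).\label{ic}
\end{gather}
Denote the vertical mean by $\bar\phi=\frac1{2h}\int_{-h}^h\phi\,dz$. Conditions (\ref{pe2}), (\ref{pe3}), (\ref{bc1}) and (\ref{bc2}) give $\nabla_H\cdot\bar v=0$ and $p=\bar p-\Theta$, with
$$
w=-\int_{-h}^z\nabla_H\cdot v\,d\xi,\qquad
\Theta=\int_{-h}^zT\,d\xi-\overline{\int_{-h}^zT\,d\xi}.
$$
Set $U=(v,w)$ and $N=(U\cdot\nabla)v+f_0k\times v$. Then $\nabla\cdot U=0$, and the system becomes
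\begin{gather}
\partial_tv+L_1v+N+\nabla_H\bar p=\nabla_H\Theta,\qquad\nabla_H\cdot\bar v=0,\label{v}\\
\partial_tT+L_2T+U\cdot\nabla T+\beta w=0,\label{T}
\end{gather}
where $\bar p=\bar p(x,y,t)$ is periodic.

We regard $\Omega$ and $M$ as tori, so all function spaces are periodic. The norm of $L^q(\Omega)$ is $\|\cdot\|_q$, and $\|f\|_{H^m}=\|(1-\Delta)^{m/2}f\|_2$. We put $\nu=\min\{1/R_1,1/R_2\}$ and
$$
\mathcal H=\{(v,T)\in L^2(\Omega)\ |\ v\text{ is even in }z,\ T\text{ is odd in }z,\ \nabla_H\cdot\bar v=0\}.
$$
The solution class is that of \cite{CLT}.

\begin{definition}\label{def}
A strong solution to (\ref{pe1})--(\ref{ic}) on $[0,t_0]$ is a pair $(v,T)$ with values in $\mathcal H$ that satisfies (\ref{v})--(\ref{T}) almost everywhere, takes the initial value (\ref{ic}), and obeys
\begin{gather*}
(v,T)\in L^\infty(0,t_0;H^2)\cap C([0,t_0];H^1),\qquad v\in L^2(0,t_0;H^3),\\
\partial_zT\in L^2(0,t_0;H^2),\qquad(\partial_tv,\partial_tT)\in L^2(0,t_0;H^1).
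\end{gather*}
It is called global if this holds for every $t_0<\infty$.
\end{definition}

By weak lower semicontinuity, the $H^2$ bound in this definition holds at every time. We prove the following.

\begin{theorem}[Cao, Li and Titi \cite{CLT}]\label{thm1}
Let $v_0,T_0\in H^2(\Omega)$ be periodic, with $v_0$ even in $z$, $T_0$ odd in $z$, and $\nabla_H\cdot\bar v_0=0$. Then (\ref{pe1})--(\ref{ic}) has exactly one global strong solution. On bounded time intervals it depends continuously, in $L^2$, on the initial data.
\end{theorem}

The condition $\nabla_H\cdot\bar v_0=0$ is implicit in \cite{CLT}; it is forced by (\ref{v}) and continuity in time.

The global part of the proof runs as follows. We first bound $\|T\|_\infty$, $\|v\|_4$ and $\|\partial_zv\|_4$. After this, $\|N\|_4$ is at most \emph{linear} in $\|v\|_{W^{1,\infty}}$, so (\ref{v}) can be treated as a forced heat equation. On a time interval of length $\delta\le1$, let $\Lambda$ and $Y$ be, roughly, the suprema of $\|v\|_{W^{1,\infty}}$ and $\|T\|_{H^2}^2$. The Duhamel formula and the $H^2$ energy estimate give, respectively,
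$$
\Lambda\lesssim1+\delta^{1/8}\Lambda+\log Y,\qquad Y\lesssim\Lambda^7e^{C\delta\Lambda}.
$$
For small $\delta$, these two inequalities bound $\Lambda$ and $Y$. The exponent in the second one must be linear in $\Lambda$, whereas absorbing the terms containing $w$ in the usual way would produce $\Lambda^2$. We avoid this by giving the velocity the weight $\Lambda$ in the energy, which costs only a power of $\Lambda$ outside the exponential.

Several ingredients are borrowed. The maximum principle is that of \cite{CT12}. The $L^4$ bound on $v$ rests on the two-dimensionality of $\bar p$, first exploited in \cite{CT07}; we estimate the pressure directly, as in \cite{KZ} and Li and Titi \cite{LT}. The $L^q$ estimate of $\partial_zv$ and the function $\Theta$ appear, for instance, in \cite{CLTW}. Controlling $\|\nabla v\|_\infty$ by a logarithm is the idea of Beale, Kato and Majda \cite{BKM}, and it is used in \cite{CT12,CLT20,CLTW}. Obtaining the logarithm from a heat equation forced by the divergence of a bounded field is familiar from viscoelastic flows, see Chemin and Masmoudi \cite{CM} and Lei, Masmoudi and Zhou \cite{LMZ}. Semigroup estimates in $L^\infty$ for the primitive equations were developed by Giga et al.\ \cite{GGHHK}. What we add is the way of closing the estimates described above. It uses the vertical viscosity, and so does not recover the results of \cite{CLT20,CLTW}.

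As in \cite{CLT}, Theorem \ref{thm1} also solves the problem in the layer $\Omega_0=M\times(-h,0)$, with periodicity in $x,y$ and
\begin{equation}\label{phys}
(\partial_zv,w,T)|_{z=-h,0}=0.
\end{equation}
Strong solutions in $\Omega_0$ are required to have the regularity in Definition \ref{def}.

\begin{theorem}\label{thm2}
Suppose that the even extension of $v_0$ and the odd extension of $T_0$ from $\Omega_0$ to $\Omega$ satisfy the hypotheses of Theorem \ref{thm1}. Then (\ref{pe1})--(\ref{pe4}), (\ref{ic}), (\ref{phys}) has exactly one global strong solution in $\Omega_0$.
\end{theorem}

Indeed, the solution of Theorem \ref{thm1} satisfies (\ref{phys}) by parity. For uniqueness, the proof of Proposition \ref{uniq} applies in $\Omega_0$, since (\ref{phys}) removes all boundary terms.

Section \ref{sec2} contains the standard tools and two $H^2$ energy inequalities. These inequalities are used twice: in section \ref{sec3} for local existence, and in section \ref{sec4} for the global bound.

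The letter $C$ stands for constants whose value may change at each occurrence. In sections \ref{sec2} and \ref{sec3} they depend only on $R_1,R_2,R_3,f_0,\beta$ and $h$.

\section{Preliminaries and the $H^2$ Energy Inequalities}\label{sec2}

Besides the Sobolev embeddings, we use the following inequalities on $\Omega$:
\begin{gather}
\|f\|_4\le C\|f\|_2^{1/4}\|f\|_{H^1}^{3/4},\qquad\|f\|_\infty\le C\|f\|_{H^1}^{1/2}\|f\|_{H^2}^{1/2},\label{LA}\\
\|\nabla f\|_4^2\le C\|f\|_\infty\|\Delta f\|_2.\label{GN}
\end{gather}
The first two are those of Ladyzhenskaya and Agmon, see \cite{CF}. The third follows from $\int|\nabla f|^4=-\int f\,\nabla\cdot(|\nabla f|^2\nabla f)$ and $\|\nabla^2f\|_2=\|\Delta f\|_2$.

If $\bar f=0$, then $\|f\|_q\le2h\|\partial_zf\|_q$ for $1\le q\le\infty$. For $(v,T)\in\mathcal H$, the functions $w,\Theta,T$ and all their derivatives have zero vertical mean. Since $\partial_zw=-\nabla_H\cdot v$ and $\partial_z\Theta=T$, we get, for $m\geq0$,
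\begin{equation}\label{P}
\begin{gathered}
\|\nabla^mw\|_q\le C\|\nabla^{m+1}v\|_q,\qquad\|\nabla^m\Theta\|_q\le C\|\nabla^mT\|_q,\\
\|T\|_{H^2}\le C\|\Delta T\|_2,\qquad\|\Delta T\|_2\le C\|\partial_z\Delta T\|_2.
\end{gathered}
\end{equation}

Averaging (\ref{v}) in $z$ and taking the divergence gives $-\Delta_H\bar p=\nabla_H\cdot\bar N$. The Riesz transforms are bounded on $L^q(M)$ for $1<q<\infty$, see \cite[Chapter VII]{SW}. Hence
\begin{equation}\label{CZ}
\|\nabla_H\bar p\|_{L^q(M)}\le C\|\bar N\|_{L^q(M)},\qquad q=\tfrac43\text{ or }4.
\end{equation}

\begin{lemma}\label{heat}
For $0<\tau\le1$,
$$
\|e^{-\tau L_1}f\|_{W^{1,\infty}}\le C\tau^{-7/8}\|f\|_4,\qquad
\|e^{-\tau L_1}\nabla_Hf\|_{W^{1,\infty}}\le C\tau^{-1}\|f\|_\infty.
$$
\end{lemma}

\begin{proof}
The kernel $K_\tau$ of $e^{-\tau L_1}$ is a periodized Gaussian. For $j\le2$ it satisfies $\|\nabla^jK_\tau\|_1\le C\tau^{-j/2}$ and $\|\nabla^jK_\tau\|_\infty\le C\tau^{-(j+3)/2}$, and so $\|\nabla^jK_\tau\|_{4/3}\le C\tau^{-j/2-3/8}$. Both claims now follow from the H\"older inequality.
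\end{proof}

Let $J_\varepsilon$ be convolution in space with a standard mollifier $\rho_\varepsilon$. We recall the commutator lemma of Friedrichs.

\begin{lemma}\label{fried}
For $g\in W^{1,\infty}$ and $f\in L^2$, the function $g\,\partial_jJ_\varepsilon f-J_\varepsilon(g\,\partial_jf)$ has $L^2$ norm at most $C\|\nabla g\|_\infty\|f\|_2$, and tends to zero in $L^2$ as $\varepsilon\to0$.
\end{lemma}

\begin{proof}
This function equals $\int\partial_j\rho_\varepsilon(\mathbf x-\mathbf y)(g(\mathbf x)-g(\mathbf y))f(\mathbf y)\,d\mathbf y+J_\varepsilon(f\partial_jg)$, which gives the bound. The convergence is clear for smooth $f$, and follows in general by density.
\end{proof}

Let $\mathcal H_n$ be the space of trigonometric polynomials of degree at most $n$ in $\mathcal H$, and let $P_n$ be the $L^2$-orthogonal projection onto it. The operators $\Delta_H$ and $\partial_z^2$ preserve $\mathcal H_n$, so $P_n$ commutes with them and is a contraction on each $H^m$. The Galerkin system is the ordinary differential equation in $\mathcal H_n$
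\begin{equation}\label{gal}
\partial_t(v,T)+(L_1v,L_2T)+P_n\big(N-\nabla_H\Theta,\ U\cdot\nabla T+\beta w\big)=0.
\end{equation}
From now on we write
$$
G(t)=1+\|v(t)\|_\infty+\|\nabla v(t)\|_\infty.
$$

\begin{proposition}\label{H2}
Let $(v,T)$ be a strong solution, or a solution to (\ref{gal}). Then $\|v\|_{H^2}^2$ and $\|\Delta T\|_2^2$ are absolutely continuous in time, and
\begin{align}
\frac d{dt}\|v\|_{H^2}^2+\nu\|v\|_{H^3}^2\le{}&C\|\Delta T\|_2^2+CG^2\|v\|_{H^2}^2,\label{A}\\
\frac d{dt}\|\Delta T\|_2^2+\frac1{R_3}\|\partial_z\Delta T\|_2^2\le{}&CG\|\Delta T\|_2^2+C(1+\|T\|_\infty^2)\|v\|_{H^3}^2\nonumber\\
&+CG\|T\|_\infty\|v\|_{H^3}\|\Delta T\|_2.\label{B}
\end{align}
\end{proposition}

\begin{proof}
We test the two equations with $(1-\Delta)^2v$ and $\Delta^2T$. For (\ref{gal}), the pairs $((1-\Delta)^2v,0)$ and $(0,\Delta^2T)$ lie in $\mathcal H_n$, so $P_n$ drops out and the computation is the same as for a strong solution.

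The first test is allowed because $v\in L^2_tH^3$ and $\partial_tv\in L^2_tH^1$. The pressure term vanishes since $\nabla_H\cdot\bar v=0$, and we obtain
$$
\frac12\frac d{dt}\|v\|_{H^2}^2+\nu\|v\|_{H^3}^2\le\nu\|v\|_{H^2}^2+(\|N\|_{H^1}+\|\nabla_H\Theta\|_{H^1})\|v\|_{H^3}.
$$
By (\ref{P}), we have $\|U\|_\infty\le CG$ and $\|\nabla U\|_2\le C\|v\|_{H^2}$, so that $\|N\|_{H^1}\le CG\|v\|_{H^2}$. Also $\|\nabla_H\Theta\|_{H^1}\le C\|\Delta T\|_2$. The Young inequality gives (\ref{A}).

Next, set $\psi=\Delta T$. Applying $\Delta$ to (\ref{T}) gives
\begin{equation}\label{psi}
\partial_t\psi+L_2\psi+U\cdot\nabla\psi=-F,
\end{equation}
where
$$
F=2\sum_{j=1}^3\partial_jv\cdot\nabla_H\partial_jT+\Delta v\cdot\nabla_HT+(\partial_zT+\beta)\Delta w+2\nabla w\cdot\nabla\partial_zT.
$$
Testing with $\psi$, which we justify below, yields
\begin{equation}\label{id}
\frac12\frac d{dt}\|\psi\|_2^2+\frac1{R_3}\|\partial_z\psi\|_2^2=-\int_\Omega F\psi.
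\end{equation}
We move the $z$-derivative off $T$ by writing $F=2\sum_j\partial_jv\cdot\nabla_H\partial_jT+F_1+\partial_zF_2$, with
\begin{align*}
F_1&=\Delta v\cdot\nabla_HT+\beta\Delta w-T\Delta\partial_zw-2\nabla\partial_zw\cdot\nabla T,\\
F_2&=T\Delta w+2\nabla w\cdot\nabla T.
\end{align*}
An integration by parts in $z$ and the last line of (\ref{P}) give
$$
\Big|\int_\Omega F\psi\Big|\le CG\|\psi\|_2^2+C(\|F_1\|_2+\|F_2\|_2)\|\partial_z\psi\|_2.
$$
By (\ref{P}), and by (\ref{GN}) applied to $\nabla v$ and to $T$,
\begin{align*}
\|F_1\|_2^2+\|F_2\|_2^2&\le C(1+\|T\|_\infty^2)\|v\|_{H^3}^2+C\|\nabla^2v\|_4^2\|\nabla T\|_4^2\\
&\le C(1+\|T\|_\infty^2)\|v\|_{H^3}^2+CG\|v\|_{H^3}\|T\|_\infty\|\psi\|_2.
\end{align*}
The Young inequality gives (\ref{B}).

It remains to justify (\ref{id}) for a strong solution. The functions $\nabla v$, $w$ and $\partial_zT$ belong to $L^2_tH^2$, and $H^2\subset W^{1,4}\subset L^\infty$. Hence $F$ and $w\partial_z\psi$ belong to $L^1_tL^2$. Mollifying (\ref{psi}), we find
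$$
(\partial_t+L_2+U\cdot\nabla)J_\varepsilon\psi=-J_\varepsilon F+r_\varepsilon,\qquad r_\varepsilon=U\cdot\nabla J_\varepsilon\psi-J_\varepsilon(U\cdot\nabla\psi).
$$
Here $r_\varepsilon\to0$ in $L^1_tL^2$ by dominated convergence. For the part containing $v$ we use Lemma \ref{fried}, and for the part containing $w$ we use $w\in L^2_tL^\infty$ and $\partial_z\psi\in L^2_tL^2$. Now multiply by $J_\varepsilon\psi$, which is bounded in $L^\infty_tL^2$, integrate over $\Omega$ and between any two times, and let $\varepsilon\to0$. This gives (\ref{id}) in integrated form.
\end{proof}

\section{Local Existence and Uniqueness of Strong Solutions}\label{sec3}

\begin{proposition}\label{local}
For $(v_0,T_0)\in\mathcal H\cap H^2$ there is a strong solution on $[0,t_0]$, where $t_0>0$ depends on the data only through an upper bound for their $H^2$ norm.
\end{proposition}

\begin{proof}
Let $(v,T)=(v_n,T_n)$ solve (\ref{gal}) with initial value $P_n(v_0,T_0)$. By (\ref{LA}) and (\ref{P}), $G\le1+C\|v\|_{H^2}^{1/2}\|v\|_{H^3}^{1/2}$ and $\|T\|_\infty\le C\|\Delta T\|_2$. Thus Proposition \ref{H2} gives
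\begin{align}
\frac d{dt}\|v\|_{H^2}^2+\frac\nu2\|v\|_{H^3}^2&\le C(1+\|\Delta T\|_2^2+\|v\|_{H^2}^6),\nonumber\\
\frac d{dt}\|\Delta T\|_2^2+\frac1{R_3}\|\partial_z\Delta T\|_2^2&\le C_1(1+\|v\|_{H^3}^2)(1+\|\Delta T\|_2^2).\label{Bloc}
\end{align}
With $\lambda=\nu/(4C_1)$, the function $\Phi=\|v\|_{H^2}^2+\lambda\log(1+\|\Delta T\|_2^2)$ therefore satisfies
$$
\Phi'+\frac\nu4\|v\|_{H^3}^2\le C(e^{\Phi/\lambda}+\Phi^3).
$$
Hence the solution exists, with $\Phi\le\Phi(0)+1$, on an interval $[0,t_0]$ of the stated kind that is independent of $n$. On this interval $(v_n,T_n)$ is bounded in $L^\infty_tH^2$, $v_n$ is bounded in $L^2_tH^3$, and, by (\ref{Bloc}), $\partial_zT_n$ is bounded in $L^2_tH^2$. Since
$$
\|U\cdot\nabla f\|_{H^1}\le C\|U\|_{H^2}\|f\|_{H^2}\le C\|v\|_{H^3}\|f\|_{H^2},
$$
equation (\ref{gal}) bounds $\partial_t(v_n,T_n)$ in $L^2_tH^1$.

By the Arzel\`a--Ascoli theorem and the compactness of $H^2\subset H^1$, a subsequence converges in $C([0,t_0];H^1)$. Its limit $(v,T)$ takes values in $\mathcal H$, satisfies (\ref{ic}), and inherits all the bounds above. The quadratic terms converge in $C([0,t_0];L^1)$. Consequently, for almost every $t$, the pair
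$$
\big(\partial_tv+L_1v+N-\nabla_H\Theta,\ \partial_tT+L_2T+U\cdot\nabla T+\beta w\big)\in L^2
$$
is orthogonal to every $\mathcal H_n$, and hence to $\mathcal H$. Its second component is odd in $z$, so it vanishes. Its first component is even and is orthogonal to all even fields with zero vertical mean, so it does not depend on $z$. Being also orthogonal to the divergence-free fields on $M$, it has the form $-\nabla_H\bar p$.
\end{proof}

\begin{proposition}\label{uniq}
Let $(v_1,T_1)$ and $(v_2,T_2)$ be strong solutions on $[0,t_0]$, and let $(v,T)$ be their difference. Then
$$
\|v(t)\|_2^2+\|T(t)\|_2^2\le e^{C\int_0^tm^2ds}\big(\|v(0)\|_2^2+\|T(0)\|_2^2\big),
$$
where $m=1+\|\nabla v_2\|_\infty+\|\nabla_HT_2\|_4+\|\partial_zT_2\|_\infty\in L^2(0,t_0)$.
\end{proposition}

\begin{proof}
Definition \ref{def} and the Sobolev embeddings give $m\in L^2(0,t_0)$. With $U,w,\Theta,\bar p$ also denoting differences,
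\begin{gather*}
\partial_tv+L_1v+(U_1\cdot\nabla)v+f_0k\times v+\nabla_H\bar p=\nabla_H\Theta-(U\cdot\nabla)v_2,\\
\partial_tT+L_2T+U_1\cdot\nabla T=-v\cdot\nabla_HT_2-w(\partial_zT_2+\beta).
\end{gather*}
Test with $v$ and $T$, and use $\|U\|_2+\|v\|_4\le C\|v\|_{H^1}$ and $\|\Theta\|_2\le C\|T\|_2$. This gives
$$
\frac12\frac d{dt}(\|v\|_2^2+\|T\|_2^2)+\nu\|\nabla v\|_2^2\le Cm\|v\|_{H^1}(\|v\|_2+\|T\|_2).
$$
The Young and Gronwall inequalities finish the proof.
\end{proof}

\section{Global Existence of Strong Solutions}\label{sec4}

By Propositions \ref{local} and \ref{uniq}, there is a unique strong solution $(v,T)$ on a maximal interval $[0,t_*)$. In this section we assume that $t_*<\infty$ and derive a contradiction. The constants $C$ may now depend also on $t_*$ and the initial data.

\begin{proposition}\label{low}
For all $t<t_*$, one has $\|T\|_\infty+\|v\|_4+\|\partial_zv\|_4\le C$.
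\end{proposition}

\begin{proof}
\emph{The temperature.} In $M\times(-h,h)$, the function $S=T+\beta z$ solves $\partial_tS+U\cdot\nabla S+L_2S=0$. Let $S_0=\|T_0\|_\infty+|\beta|h$. Since $T$ is odd and periodic, it vanishes at $z=-h$ and $z=h$. So the functions $(\pm S-S_0)_+$ vanish there, as well as at $t=0$. Testing with them shows that their $L^2$ norms do not increase. Hence $|S|\le S_0$, and $\|T\|_\infty+\|\Theta\|_\infty\le C$.

\emph{The velocity.} Testing (\ref{v}) with $v$ gives $\frac12\frac d{dt}\|v\|_2^2+\nu\|\nabla v\|_2^2\le C\|\nabla v\|_2$, and so
\begin{equation}\label{L2}
\sup_{t<t_*}\|v\|_2^2+\int_0^{t_*}\|\nabla v\|_2^2\,dt\le C.
\end{equation}
Next, test (\ref{v}) with $|v|^2v$ and put $D=\||v||\nabla v|\|_2$. The term $N$ contributes nothing. Integrating by parts in the term with $\Theta$, we get
$$
\frac14\frac d{dt}\|v\|_4^4+\nu D^2\le C\|\Theta\|_\infty\|v\|_2D+2h\|\nabla_H\bar p\|_{L^{4/3}(M)}\big\|\overline{|v|^3}\big\|_{L^4(M)}.
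$$
Since $\overline{w\partial_zv}=\overline{(\nabla_H\cdot v)v}$, we have $|\bar N|\le C\,\overline{|v|(1+|\nabla v|)}$. By (\ref{CZ}), the two-dimensional embedding $W^{1,4/3}(M)\subset L^4(M)$, and the H\"older inequality,
\begin{gather*}
\|\nabla_H\bar p\|_{L^{4/3}(M)}\le C\|v\|_4(1+\|\nabla v\|_2),\\
\big\|\overline{|v|^3}\big\|_{L^4(M)}\le C\big\||v|^3+|v|^2|\nabla v|\big\|_{4/3}\le C(\|v\|_4^3+\|v\|_4D).
\end{gather*}
The Young inequality now gives
$$
\frac d{dt}\|v\|_4^4\le C(1+\|\nabla v\|_2^2)(1+\|v\|_4^4).
$$
By (\ref{L2}) and the Gronwall inequality, $\|v\|_4\le C$.

\emph{The vertical derivative.} The function $u=\partial_zv$ solves
$$
\partial_tu+L_1u+(U\cdot\nabla)u+f_0k\times u=\nabla_HT+(\nabla_H\cdot v)u-(u\cdot\nabla_H)v.
$$
On compact subintervals of $[0,t_*)$ we have $u\in L^\infty_tL^6\cap L^2_tH^2$ and $\partial_tu\in L^2_tL^2$, so we may test with $|u|^2u$. On the right side, we integrate by parts to remove the derivatives from $T$ and $v$. With $D_1=\||u||\nabla u|\|_2$, this gives
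\begin{align*}
\frac14\frac d{dt}\|u\|_4^4+\nu D_1^2&\le C\int_\Omega(|T|+|v||u|)|u|^2|\nabla u|\\
&\le C\big(\|T\|_\infty\|u\|_2+\|v\|_4\||u|^2\|_4\big)D_1.
\end{align*}
By (\ref{LA}), $\||u|^2\|_4\le C\|u\|_4^{1/2}(\|u\|_4^2+D_1)^{3/4}$. The bounds on $\|T\|_\infty$ and $\|v\|_4$ and the Young inequality yield $\frac d{dt}\|u\|_4^4\le C(1+\|u\|_4^4)$. Since $u(0)\in H^1\subset L^4$, the proof is complete.
\end{proof}

Let $a\in(0,t_*)$ be such that $\delta=t_*-a\le1$ and $v(a)\in H^3$. The last condition holds for almost every $a$, and it implies $G(a)<\infty$. For $b\in(a,t_*)$, set
$$
\Lambda=\sup_{a\le t\le b}G(t),\qquad Y=e+\sup_{a\le t\le b}\|\Delta T(t)\|_2^2.
$$
Below, $C$ depends on neither $a$ nor $b$, while $C_a$ may depend on $a$ but not on $b$.

\begin{proposition}\label{lip}
The number $\Lambda$ is finite, and $\Lambda\le G(a)+C\delta^{1/8}\Lambda+C\log Y$.
\end{proposition}

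\begin{proof}
For $t\in[a,b]$, the Duhamel formula for (\ref{v}) reads
$$
v(t)=e^{-(t-a)L_1}v(a)+\int_a^te^{-(t-s)L_1}\big(\nabla_H\Theta-N-\nabla_H\bar p\big)(s)\,ds.
$$
We have $\|\Theta\|_\infty\le C$ and $\|\nabla_H\Theta\|_4\le C\|\Delta T\|_2\le CY$. By the two bounds of Lemma \ref{heat}, the $W^{1,\infty}$ norm of the contribution of $\nabla_H\Theta$ is at most a constant times
$$
\int_0^1\min\{\tau^{-1},Y\tau^{-7/8}\}\,d\tau=\int_0^{Y^{-8}}Y\tau^{-7/8}d\tau+\int_{Y^{-8}}^1\frac{d\tau}\tau=8+8\log Y.
$$
The semigroup does not increase $\|v(a)\|_\infty$ or $\|\nabla v(a)\|_\infty$, and (\ref{CZ}) gives $\|\nabla_H\bar p\|_4\le C\|N\|_4$. Using Lemma \ref{heat} again, we obtain
\begin{equation}\label{duh}
G(t)\le G(a)+C\log Y+C\int_a^t(t-s)^{-7/8}\|N(s)\|_4\,ds.
\end{equation}

To see that $\Lambda<\infty$, note that the embedding $H^1(M)\subset L^{12}(M)$ gives
$$
\|w\|_{12}\le C\int_{-h}^h\|\nabla_Hv\|_{L^{12}(M)}\,dz\le C\|v\|_{H^2}.
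$$
Hence $\|N\|_4\le\|U\|_{12}\|\nabla v\|_6+C\|v\|_4$ is bounded on $[a,b]$, and by (\ref{duh}) so is $G$.

Finally, Proposition \ref{low} and (\ref{P}) give the linear bound
$$
\|N\|_4\le\|v\|_4\|\nabla v\|_\infty+\|w\|_\infty\|\partial_zv\|_4+|f_0|\|v\|_4\le C\Lambda.
$$
Insert this in (\ref{duh}) and take the supremum over $t$.
\end{proof}

\begin{proposition}\label{growth}
One has $Y+\sup_{a\le t\le b}\|v\|_{H^2}^2\le C_a\Lambda^7e^{C\delta\Lambda}$.
\end{proposition}

\begin{proof}
On $[a,b]$ we have $\|T\|_\infty\le C$, $1\le G\le\Lambda$, and
$$
\|v\|_{H^2}^2\le\|v\|_{H^1}\|v\|_{H^3}\le C\Lambda\|v\|_{H^3}.
$$
By the Young inequality, (\ref{A}) and (\ref{B}) therefore imply
\begin{align*}
\frac d{dt}\|v\|_{H^2}^2+\frac\nu2\|v\|_{H^3}^2&\le C\|\Delta T\|_2^2+C\Lambda^6,\\
\frac d{dt}\|\Delta T\|_2^2&\le C_2\Lambda\big(\|\Delta T\|_2^2+\|v\|_{H^3}^2\big).
\end{align*}
Multiply the first inequality by $2C_2\Lambda/\nu$, which does not depend on $t$, and add the second. The terms with $\|v\|_{H^3}^2$ cancel, so that
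$$
E'\le C\Lambda E+C\Lambda^7,\qquad\text{where }E=\|\Delta T\|_2^2+\frac{2C_2\Lambda}\nu\|v\|_{H^2}^2.
$$
Since $E(a)\le C_a\Lambda$, the Gronwall inequality gives the claim.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Uniqueness and continuous dependence follow from Proposition \ref{uniq}. Suppose that $t_*<\infty$. Proposition \ref{growth} gives $\log Y\le C_a+7\log\Lambda+C\delta\Lambda$. Substituting this in Proposition \ref{lip} and using $\delta\le\delta^{1/8}$, we get
$$
\Lambda\le C_a+C\log\Lambda+C_3\delta^{1/8}\Lambda,
$$
with $C_3$ independent of $a$ and $b$. Fix an admissible $a$ so close to $t_*$ that $C_3\delta^{1/8}\le\frac12$. As $\Lambda$ is finite, it follows that $\Lambda\le2C_a+2C\log\Lambda$. Thus $\Lambda$ is bounded independently of $b$.

By Proposition \ref{growth}, $(v,T)$ is then bounded in $H^2$ on $[a,t_*)$. Proposition \ref{local}, applied at a time close enough to $t_*$, continues the solution past $t_*$. This contradicts the maximality of $t_*$, and so $t_*=\infty$.
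\end{proof}

\end{document}
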